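\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{opr}{Definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Short proofs of the silting bijection and the tilting equivalence in triangulated categories with coproducts}
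\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\bf Nicol\'as, Saor\'in and Zvonareva characterized the t-structures generated by partial silting sets in an arbitrary triangulated category with coproducts. We derive their theorem in full generality from one elementary criterion, which says when a part of the co-heart generates the t-structure. The resulting bijections follow in a few lines.

We also give a short proof of their theorem that a bounded tilting set in a compactly generated algebraic triangulated category $\cD$, with heart $\cH$, yields an equivalence $\cD(\cH)\stackrel{\sim}{\lra}\cD$. The point is that the functors to be compared depend on only finitely many terms of a complex, so that everything can be checked on stalk complexes.}
\end{abstract}

{\bf Mathematics Subject Classification:} 18G80, 18E10, 16E35.

\section{Introduction}

Silting objects have been tied to t-structures since they appeared in the work of Keller and Vossieck \cite{KV}. For a finite dimensional algebra, K\"onig and Yang \cite{KY} showed that they classify the bounded t-structures with length heart. Noncompact silting objects in triangulated categories with coproducts were introduced by Psaroudakis and Vit\'oria \cite{PV} and, independently, by Nicol\'as, Saor\'in and Zvonareva \cite{NSZ}. The latter authors also allowed partial silting sets, and determined exactly which t-structures they generate. This classification, the first of the four theorems of \cite{NSZ}, is the main result that we reprove:

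\medskip

- {\it (Part of Theorem \ref{thm.main}) The t-structures that come from partial silting sets are those which are generated by their co-heart and have a generator in the heart. Under Brown representability for the dual, they are also the left nondegenerate ones with a projective generator in the heart and a product-preserving cohomological functor.}

\medskip

The proof in \cite{NSZ} rests on five lemmas (Lemmas 2--6 there). It passes three times through the equality $\cC=\Add(\cT)$ for the co-heart $\cC$, which is obtained either from a study of $\Sum(\cT)$-precovers or by transporting additive closures from the heart. We need neither argument. Lemma \ref{lem.criterion} tests directly whether an \emph{arbitrary} subclass of $\cC$ generates the t-structure, and every implication involving the heart is an application of this test. The equality $\cC=\Add(\cT)$ is needed only afterwards, for the bijections of Corollary \ref{cor.bijections}.

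The gain here lies in what is left out, and the remaining ingredients are known. Versions of the first assertion of Lemma \ref{lem.criterion} occur in \cite[Lemma 1.3]{AST}, \cite[Proposition 4.3]{PV} and \cite{NSZ}, and it underlies the derived projectives of \cite{GLV}. The second assertion, for the whole co-heart, is \cite[Lemma 4]{NSZ}. We keep from \cite{NSZ} the truncation argument for condition 2 of the theorem, the choice of one morphism for each possible image, and the use of representability. A short account of this last step, for nondegenerate t-structures in compactly generated categories, follows \cite[Theorem 3.5]{AMV}.

We then turn to the last theorem of \cite{NSZ}, whose original proof is considerably longer:

\medskip

- {\it (Theorem \ref{thm.tilting}) A compactly generated algebraic triangulated category with a bounded tilting set is equivalent to the unbounded derived category of the tilting heart, compatibly with the inclusion of that heart.}

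\medskip

The argument of \cite[Section 7]{NSZ} uses a recollement from \cite{NS}, a left derived functor, the left completeness of $\cD(\cH)$ and a model of $\cD(\cH)$ by multicomplexes. Virili \cite{Vi} recovered the result from a theory of unbounded realization functors for stable derivators. The short proof of \cite{FMS} (see also \cite{PS}) needs the tilting object to lie in an abelian category whose derived category is $\cD$, and the equivalences of \cite{PV} are between bounded derived categories. We use the same functor as \cite{NSZ}, but replace the four tools just listed by two applications of an elementary way-out lemma in the style of \cite[Proposition I.7.1]{Ha}.

Section \ref{sec.prelim} fixes the notation and lists the standard facts that we use. Section \ref{sec.coheart} contains the criterion, Section \ref{sec.bijection} the classification and the bijections, and Section \ref{sec.tilting} the derived equivalence. No result of \cite{NSZ} is assumed. Its two other theorems, on the description of the aisle and on tilting objects in abelian categories, are not treated here.

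\section{Preliminaries and notation} \label{sec.prelim}

Categories are linear over a commutative ring $K$, and $\cD$ always denotes a triangulated category with set-indexed coproducts. For a class $\cS$ of objects, $\Sum(\cS)$ consists of the coproducts of objects of $\cS$, $\Add(\cS)$ consists of their direct summands, and $\thick(\cS)$ is the thick subcategory generated by $\cS$. For $I\subseteq\mathbb{Z}$ we put
$$\cS^{\perp_I}=\{X : \Hom_\cD(S,X[k])=0\text{ for all }S\in\cS,\ k\in I\},$$
and $\cS^\perp$ is the case $I=\{0\}$. The left orthogonal ${}^\perp\cS$ is defined dually. We say that $\cS$ generates $\cD$ if $\cS^{\perp_\mathbb{Z}}=0$. The class $\mathcal{X}\star\mathcal{Y}$ consists of the middle terms of triangles $X\lra Z\lra Y\stackrel{+}{\lra}$ with $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$.

Idempotents split in $\cD$, and localizing subcategories (triangulated subcategories closed under coproducts) are thick. A localizing subcategory that contains a set of compact generators is all of $\cD$ (see \cite{N}). \emph{Brown representability for the dual} holds in $\cD$ if $\cD$ has products and every product-preserving cohomological functor $\cD\lra\text{Mod-}K$ is of the form $\Hom_\cD(T,?)$. This is the case when $\cD$ is compactly generated \cite{Kr}.

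Let $\tau=(\cU,\cU^\perp[1])$ be a t-structure in $\cD$. We write $\cH=\cU\cap\cU^\perp[1]$ for its heart, $\tH:\cD\lra\cH$ for its cohomological functor, and $\tH^j=\tH\circ[j]$. By \cite[1.3]{BBD}, short exact sequences of $\cH$ give triangles of $\cD$, and there are functorial triangles
$$X^{\leq j}\lra X\lra X^{>j}\stackrel{+}{\lra},\qquad X^{\leq j-1}\lra X^{\leq j}\lra\tH^j(X)[-j]\stackrel{+}{\lra}$$
with $X^{\leq j}\in\cU[-j]$ and $X^{>j}\in\cU^\perp[-j]$. The restriction of $\tH$ to $\cU$ is left adjoint to the inclusion of $\cH$, and its restriction to $\cU^\perp[1]$ is right adjoint to the inclusion of $\cH$. Thus $\cH$ has coproducts, and it has products if $\cD$ does.

The \emph{co-heart} of $\tau$ is $\cC=\cU\cap{}^\perp(\cU[1])$. It is closed under coproducts and summands. One calls $\tau$ \emph{left} (resp.\ \emph{right}) \emph{nondegenerate} if $\bigcap_n\cU[n]=0$ (resp.\ $\bigcap_n\cU^\perp[n]=0$), and \emph{nondegenerate} if it is both. It is \emph{smashing} if $\cU^\perp$ is closed under coproducts, and \emph{co-smashing} if $\cU$ is closed under products. A class $\cS\subseteq\cU$ \emph{generates} $\tau$ if $\cU^\perp=\cS^{\perp_{\leq0}}$. In that case $\cH\subseteq\cS^{\perp_{<0}}$, and so
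\begin{equation}\label{eq.detect}
\cS^\perp\cap\cH\subseteq\cU^\perp\cap\cU=0.
\end{equation}

In an abelian category, a class is one of \emph{generators} if the functors it represents are jointly faithful. The category is \emph{locally small} if each object has only a set of subobjects. A generator $G$ forces this, since a subobject $N\subseteq M$ is determined by the subgroup $\Hom(G,N)\subseteq\Hom(G,M)$.

\section{Generators in the co-heart of a t-structure} \label{sec.coheart}

We fix a t-structure $\tau$ and keep the above notation.

\begin{lem} \label{lem.criterion}
\begin{enumerate}
\item For $C\in\cC$ and $X\in\cD$, the functor $\tH$ induces a bijection
$$\Hom_\cD(C,X)\stackrel{\sim}{\lra}\Hom_\cH(\tH(C),\tH(X)).$$
Moreover, $\tH(C)$ is projective in $\cH$.
\item A class $\cT\subseteq\cC$ generates $\tau$ if and only if $\tau$ is left nondegenerate and $\cT^\perp\cap\cH=0$. When it does, $\tH(\cT)$ is a class of projective generators of $\cH$.
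\end{enumerate}
\end{lem}

\begin{proof}
1) Both $\Hom_\cD(C,?)$ and $\tH$ vanish on $\cU^\perp$ and on $\cU[1]$, so both invert the morphisms $X\longleftarrow X^{\leq0}\lra\tH(X)$. We may therefore take $X\in\cH$, and then the bijection is the adjunction. Since $\Hom_\cD(C,M[\pm1])=0$ for $M\in\cH$, the functor $\Hom_\cH(\tH(C),?)\cong\Hom_\cD(C,?)_{|\cH}$ is exact.

2) Suppose that $\cT$ generates $\tau$. Then $\cT^\perp\cap\cH=0$ by (\ref{eq.detect}). An object of $\bigcap_n\cU[n]$ has all its shifts in $\cU[1]$, so it belongs to $\cU\cap\cT^{\perp_{\leq0}}=0$.

For the converse we must show that $\cT^{\perp_{\leq0}}\subseteq\cU^\perp$, the other inclusion being clear. If $X\in\cT^{\perp_{\leq0}}$, then assertion 1 gives $\tH^j(X)\in\cT^\perp\cap\cH=0$ for all $j\leq0$. Hence $X^{\leq0}\cong X^{\leq-n}\in\cU[n]$ for all $n\geq0$, and $X^{\leq0}=0$.

Finally, let $f:M\lra N$ be nonzero in $\cH$. There is a nonzero morphism $\tH(T)\lra\text{Im}(f)$ with $T\in\cT$. It lifts to some $g:\tH(T)\lra M$, and $fg\neq0$.
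\end{proof}

\section{The silting bijection} \label{sec.bijection}

We recall the terminology of \cite{NSZ}.

\begin{opr}
A set $\cT$ of objects of $\cD$ is \emph{partial silting} if $\tau_\cT=({}^\perp(\cT^{\perp_{\leq0}}),\cT^{\perp_{<0}})$ is a t-structure and $\Hom_\cD(T,U[1])=0$ for all $T\in\cT$ and $U\in{}^\perp(\cT^{\perp_{\leq0}})$. Such a set is \emph{silting} if it generates $\cD$, and \emph{classical} if its objects are compact. Two such sets are \emph{equivalent} if they have the same $\Add$-closure.
\end{opr}

In other words, the partial silting sets that generate a given t-structure are the generating sets contained in its co-heart. Such a set can always be replaced by its coproduct.

\begin{thm}[{\cite[Theorem 1]{NSZ}}] \label{thm.main}
For any t-structure $\tau=(\cU,\cU^\perp[1])$ in a triangulated category $\cD$ with coproducts, conditions 1--4 below are equivalent.
\begin{enumerate}
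\item Some partial silting set generates $\tau$.
\item Some set $\cT$ generates $\tau$ and satisfies $\cT^{\perp_{>0}}=\cU\star\cT^{\perp_\mathbb{Z}}$.
\item The co-heart $\cC$ generates $\tau$, and the heart $\cH$ has a set of generators (which can then be chosen projective).
\item The co-heart $\cC$ generates $\tau$, so does some set, and $\cH$ is locally small.
\end{enumerate}
If Brown representability for the dual holds in $\cD$, one can add to the list:
\begin{enumerate}
\item[5.] $\cH$ has a projective generator, $\tH$ preserves products, and $\tau$ is left nondegenerate.
\end{enumerate}
\end{thm}

\begin{proof}
$1)\Longleftrightarrow2)$ Let $\cT$ be a set generating $\tau$. It is partial silting exactly when $\cU\subseteq\cT^{\perp_{>0}}$, and the equality in condition 2 implies this inclusion. Conversely, the inclusion gives $\cU\star\cT^{\perp_\mathbb{Z}}\subseteq\cT^{\perp_{>0}}$. For $X\in\cT^{\perp_{>0}}$, the triangle $X\lra X^{>0}\lra X^{\leq0}[1]\stackrel{+}{\lra}$ then shows that $X^{>0}\in\cT^{\perp_{>0}}\cap\cU^\perp=\cT^{\perp_\mathbb{Z}}$, so equality holds.

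$1)\Longrightarrow3),4),5)$ Let the object $T\in\cC$ generate $\tau$. Then $\cC$ does too, because $T\in\cC\subseteq\cU$. By Lemma \ref{lem.criterion}, $\tau$ is left nondegenerate and $P=\tH(T)$ is a projective generator of $\cH$. In particular $\cH$ is locally small. If $\cD$ has products, then $\Hom_\cH(P,\tH(?))\cong\Hom_\cD(T,?)$ preserves them. So does $\tH$, since $\Hom_\cH(P,?)$ preserves products and reflects isomorphisms.

$3)\text{ or }4)\Longrightarrow1)$ In both cases $\cH$ is locally small and has an object $G$ with $G^\perp\cap\cH=0$. Under condition 3, take the coproduct of the generators. Under condition 4, take $G=\tH(S)$, where $S$ is the coproduct of a set generating $\tau$, and use (\ref{eq.detect}) and adjunction.

By local smallness, there is a set of morphisms $f_i:\tH(C_i)\lra G$, with $C_i\in\cC$, such that every morphism $\tH(C)\lra G$ with $C\in\cC$ has the same image as some $f_i$. Let $f:\coprod_i\tH(C_i)\lra G$ be the induced morphism of $\cH$. Any morphism $\tH(C)\lra\Coker(f)$ with $C\in\cC$ lifts to $G$. The lift has its image inside that of $f$, so the morphism is zero. Hence $\Coker(f)\in\cC^\perp\cap\cH=0$. Therefore the set $\cT$ of all the $C_i$ satisfies $\cT^\perp\cap\cH\subseteq G^\perp\cap\cH=0$. Lemma \ref{lem.criterion}(2), applied first to $\cC$ and then to $\cT$, shows that $\tau$ is left nondegenerate and generated by $\cT$.

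$5)\Longrightarrow1)$ Let $P$ be a projective generator. The functor $\Hom_\cH(P,\tH(?))$ is cohomological and preserves products, so it is isomorphic to some $\Hom_\cD(T,?)$. It vanishes on $\cU^\perp$ and on $\cU[1]$, whence $T\in\cC$. It vanishes on no nonzero object of $\cH$, so $T$ generates $\tau$ by Lemma \ref{lem.criterion}(2).
\end{proof}

We now deduce the bijections announced in the abstract of \cite{NSZ}. A set $\cT$ is \emph{self-small} if $\Hom(T,?)$ preserves coproducts of objects of $\cT$, for each $T\in\cT$. By the Gabriel--Mitchell theorem (see \cite{Po}), an abelian category with coproducts is the module category of a small $K$-category (resp.\ of a $K$-algebra) exactly when it has a set of compact projective generators (resp.\ a compact projective generator).

\begin{cor} \label{cor.bijections}
The map $\cT\mapsto\tau_\cT$ is a bijection from the equivalence classes of partial silting sets to the t-structures that are generated by their co-heart and have a generator in the heart. Under Brown representability for the dual, it matches:
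\begin{enumerate}
\item the classes of self-small partial silting sets (resp.\ objects) with the left nondegenerate t-structures for which $\tH$ preserves products and $\cH$ is the module category of a small $K$-category (resp.\ of a $K$-algebra);
\item the classes of classical silting sets (resp.\ objects) with the nondegenerate, smashing and co-smashing t-structures that have such a heart.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\tau=\tau_\cT$. The functor $\tH:\cC\lra\Proj\cH$ is fully faithful by Lemma \ref{lem.criterion}, and it preserves coproducts because $\tH_{|\cU}$ is a left adjoint. As idempotents split in $\cD$, it maps $\Add(\cT)$ onto $\Add(\tH(\cT))=\Proj\cH$. So it is an equivalence and $\cC=\Add(\cT)$. This gives injectivity, and Theorem \ref{thm.main} identifies the image. By Lemma \ref{lem.criterion}, the equivalence matches the partial silting sets generating $\tau$ with the sets of projective generators of $\cH$.

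1) The equivalence preserves and reflects self-smallness. A set $\cP$ of projective generators is self-small exactly when its objects are compact. Indeed, a morphism $P\lra\coprod M_i$ with $P\in\cP$ lifts along a coproduct of epimorphisms $P_i\lra M_i$ with $P_i\in\Sum(\cP)$, and self-smallness makes the lift factor through a finite subcoproduct. Now apply Gabriel--Mitchell and condition 5 of the theorem.

2) Since $\cT^{\perp_\mathbb{Z}}=\bigcap_n\cU^\perp[n]$, the set $\cT$ is silting if and only if $\tau_\cT$ is right nondegenerate. In that case $\cU=\cT^{\perp_{>0}}$, by the proof of $1)\Longleftrightarrow2)$, so $\tau_\cT$ is co-smashing. If $\cT$ is classical, then it is self-small and $\tau_\cT$ is smashing. Conversely, for a t-structure as in assertion 2, the truncations preserve products and coproducts, and hence so does $\tH$. By the above, the t-structure is $\tau_\cT$ for a silting set $\cT$ such that $\tH(\cT)$ consists of compact objects of $\cH$. Each $T\in\cT$ is then compact, since $\Hom_\cD(T,?)\cong\Hom_\cH(\tH(T),\tH(?))$.
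\end{proof}

\section{The triangulated equivalence given by a bounded tilting set} \label{sec.tilting}

\begin{opr}
A silting set $\cT$ is \emph{tilting} if $\Hom_\cD(P,P'[n])=0$ for all $P,P'\in\Sum(\cT)$ and $n\neq0$. A tilting set is \emph{bounded} if $\thick(\Sum(\cT))=\thick(\Sum(\cS))$ for some classical silting set $\cS$.
\end{opr}

We need two lemmas. Let $\cA$ be an additive category and $\cK(\cA)$ its homotopy category of unbounded complexes. We say that a functor $F:\cK(\cA)\lra\text{Ab}$ has \emph{finite width} if there is a $d\geq0$ such that $F(X)=0$ whenever $X^n=0$ for all $|n|\leq d$.

\begin{lem} \label{lem.wayout}
Let $\eta:F\lra F'$ be a natural transformation between cohomological functors $\cK(\cA)\lra\text{Ab}$ of finite width. If $\eta$ is invertible at every stalk complex $A[n]$, then it is invertible.
\end{lem}

\begin{proof}
By the five lemma and induction on the length, $\eta$ is invertible at bounded complexes. Choose a $d$ that works for both functors. For any $X$, consider the morphisms of stupid truncations
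$$X\longleftarrow\sigma_{\geq-d-1}X\lra\sigma_{\leq d+1}\sigma_{\geq-d-1}X.$$
The first has cone $Z=\sigma_{\leq-d-2}X$ and the second has cocone $Z'=\sigma_{\geq d+2}X$. Both $F$ and $F'$ vanish at $Z$, $Z[-1]$, $Z'$ and $Z'[1]$. So they invert the two morphisms, and we are back in the bounded case.
\end{proof}

The second lemma is known in various forms (see \cite{BMT} and \cite{NS}), and we include a proof. We use three basic facts on dg categories from \cite[Sections 4 and 6]{K}:
\begin{itemize}
\item A compactly generated algebraic triangulated category is equivalent to the derived category of a small dg category.
\item A dg bimodule gives an adjoint pair of derived tensor and Hom functors.
\item Restriction along a quasi-isomorphism of dg algebras is an equivalence of derived categories.
\end{itemize}

\begin{lem} \label{lem.adjunction}
Let $\cD$ be algebraic with a set $\cS$ of compact generators. Let $T$ be an object with $\cS\subseteq\thick(T)$ and $\Hom_\cD(T,T[n])=0$ for $n\neq0$, and put $E=\End_\cD(T)$. There are triangulated functors $\Theta:\cD(E)\lra\cD$ and $R:\cD\lra\cD(E)$ such that:
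\begin{enumerate}
\item $H^n(RX)\cong\Hom_\cD(T,X[n])$ as $E$-modules, naturally in $X$, and $R$ takes $\thick(T)$ to perfect complexes;
\item $\Hom_\cD(S,\Theta N)\cong\Hom_{\cD(E)}(RS,N)$ for all $S\in\cS$ and $N\in\cD(E)$;
\item $\Theta R\cong1_\cD$.
\end{enumerate}
\end{lem}

\begin{proof}
View $T$ as a homotopically projective dg module, with dg endomorphism algebra $B$. The quasi-isomorphisms $B\longleftarrow\tau^{\leq0}B\lra E$ identify $\cD(B)$ with $\cD(E)$. They turn $(?\otimes^{\mathbf{L}}_BT,\mathbf{R}\!\Hom(T,?))$ into an adjoint pair $(\Theta,R)$. By construction $RX$ has the stated cohomology, $\Theta E\cong T$, and the unit is invertible at $E$. Hence $RT\cong E$, which gives assertion 1. Also the counit $\epsilon$ is invertible at $T$, and so on $\thick(T)$.

Let $S$ be a shift of an object of $\cS$, so that $\Theta RS\cong S$. The map
$$\Theta:\Hom_{\cD(E)}(RS,N)\lra\Hom_\cD(\Theta RS,\Theta N)$$
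is bijective for $N=E[n]$, because the unit is invertible there. Both sides are cohomological in $N$ and preserve coproducts, since $RS$ and $S$ are compact and $\Theta$ is a left adjoint. So the map is bijective for all $N$, which gives assertion 2. For $N=RX$, its composition with $\Hom_\cD(\Theta RS,\epsilon_X)$ is the adjunction bijection. Thus $\Hom_\cD(S,\epsilon_X)$ is bijective for all such $S$, and $\epsilon_X$ is invertible.
\end{proof}

\begin{thm}[{\cite[Theorem 4]{NSZ}}] \label{thm.tilting}
Suppose that $\cD$ is compactly generated and algebraic, and that $\cH$ is the heart of $\tau_\cT$ for a bounded tilting set $\cT$. Then there is a triangulated equivalence $\cD(\cH)\stackrel{\sim}{\lra}\cD$ whose restriction to $\cH$ is naturally isomorphic to the inclusion.
\end{thm}

\begin{proof}
Let $\cS$ be as in the definition of a bounded tilting set, and put $\hat{S}=\coprod_{S\in\cS}S$ and $\cP=\Add(\cT)$. The tilting condition gives $\cP\subseteq\cH$, so coproducts of objects of $\cP$ are the same in $\cH$ as in $\cD$. The object $\hat{S}$ lies in the thick subcategory generated by finitely many objects of $\Sum(\cT)$. Hence $\hat{S}\in\thick(T)$, where $T$ is a coproduct of sufficiently many copies of every object of $\cT$. Lemma \ref{lem.adjunction} applies to this $T$.

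By Lemma \ref{lem.criterion}, $G=\Hom_\cH(T,?):\cH\lra\text{Mod-}E$ is exact and faithful. Applying it termwise, we get a triangulated functor
$$\Psi:\cK(\cH)\stackrel{G}{\lra}\cD(E)\stackrel{\Theta}{\lra}\cD$$
that vanishes on acyclic complexes. For $M\in\cH$ we have $\Hom_\cD(T,M[n])=0$ for $n\neq0$, because $T\in\cC$. So $GM\cong RM$ and $\Psi M\cong\Theta RM\cong M$, naturally in $M$. It remains to show that the induced functor $\cD(\cH)\lra\cD$ is an equivalence.

\medskip

\emph{Step a) For $Y\in\thick(\Sum(\cS))$, the functor $\Hom_\cD(Y,\Psi(?))$ has finite width.} Represent the perfect complex $R\hat{S}$ by a complex of projective modules in degrees $-d,\dots,d$. For $S\in\cS$, the group $\Hom_\cD(S,\Psi X)\cong\Hom_{\cD(E)}(RS,GX)$ is a summand of $\Hom_{\cD(E)}(R\hat{S},GX)=\Hom_{\cK(E)}(R\hat{S},GX)$. It is therefore zero if $X^n=0$ for $|n|\leq d$. As $d$ does not depend on $S$, the claim holds for $Y\in\Sum(\cS)$. The objects $Y$ for which it holds form a thick subcategory.

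\medskip

\emph{Step b) The map $\Psi:\Hom_{\cK(\cH)}(T,X)\lra\Hom_\cD(\Psi T,\Psi X)$ is bijective for all $X$.} The left side has finite width in $X$. So does the right side, by step a), since $\Psi T\cong T\in\thick(\Sum(\cS))$. For a stalk complex $X=M[n]$, both sides vanish if $n\neq0$, and the map is bijective if $n=0$ because $\Psi_{|\cH}$ is fully faithful. Now apply Lemma \ref{lem.wayout}.

In particular $H^n(GX)\cong\Hom_\cD(T,\Psi X[n])$. So $\Psi X=0$ only if $X$ is acyclic.

\medskip

\emph{Step c) $\Psi$ preserves coproducts of objects of $\cK(\cP)$.} These coproducts are formed termwise, and they are also coproducts in $\cK(\cH)$. A family $(X_j)_{j\in J}$ of complexes over $\cP$ is the same thing as one complex over the additive category $\cP^J$. For a shift $S$ of an object of $\cS$, the composition
$$\coprod_j\Hom_\cD(S,\Psi X_j)\stackrel{\sim}{\lra}\Hom_\cD\Big(S,\coprod_j\Psi X_j\Big)\lra\Hom_\cD\Big(S,\Psi\big(\coprod_jX_j\big)\Big)$$
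is thus a natural transformation of cohomological functors on $\cK(\cP^J)$. They have finite width by step a). At a stalk complex $(P_j)_{j\in J}[n]$, the composition is the canonical map $\coprod_j\Hom_\cD(S,P_j[n])\lra\Hom_\cD(S,\coprod_jP_j[n])$, which is bijective since $S$ is compact. By Lemma \ref{lem.wayout} it is always bijective. As $\cS$ generates $\cD$, the morphism $\coprod_j\Psi X_j\lra\Psi(\coprod_jX_j)$ is invertible.

\medskip

\emph{Step d) Conclusion.} We argue by d\'evissage, as in \cite[Lemma 4.2]{K}. Let $\cL$ consist of those $L\in\cK(\cP)$ for which
$$\Psi:\Hom_{\cK(\cH)}(L,X)\lra\Hom_\cD(\Psi L,\Psi X)$$
is bijective for all $X\in\cK(\cH)$. This is a triangulated subcategory. It contains $T$ by step b), and it is closed under coproducts by step c). The functor $\Psi_{|\cL}$ is fully faithful and preserves coproducts, so its essential image is a localizing subcategory. This image contains $\thick(T)\supseteq\cS$. Hence $\Psi_{|\cL}:\cL\lra\cD$ is an equivalence.

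Objects of $\cL$ have no nonzero morphisms to acyclic complexes, so the localization functor $\cL\lra\cD(\cH)$ is fully faithful. Given $X\in\cK(\cH)$, choose $L\in\cL$ and an isomorphism $\Psi L\cong\Psi X$. This isomorphism is $\Psi(f)$ for some $f:L\lra X$. The cone of $f$ is killed by $\Psi$, so it is acyclic by step b). Thus $\cL\lra\cD(\cH)$ is an equivalence, and in particular $\cD(\cH)$ has Hom sets. It follows that the functor $\cD(\cH)\lra\cD$ induced by $\Psi$ is an equivalence too.
\end{proof}

With $\hat{S}$ as in the proof, let $\cD^-$ (resp.\ $\cD^+$) consist of the objects $Y$ with $\Hom_\cD(\hat{S},Y[n])=0$ for $n\gg0$ (resp.\ $n\ll0$), and put $\cD^b=\cD^-\cap\cD^+$.

\begin{cor}
Every equivalence $\Psi$ as in Theorem \ref{thm.tilting} restricts to equivalences $\cD^*(\cH)\stackrel{\sim}{\lra}\cD^*$ for $*\in\{-,+,b\}$.
\end{cor}

\begin{proof}
For fixed $Y$, the objects $Z$ with $\Hom_\cD(Z,Y[n])=0$ for $n\gg0$ form a thick subcategory, which contains $\Add(Z)$ whenever it contains $Z$. Since $\thick(\Add(\hat{S}))=\thick(\Add(T))$, it contains $\hat{S}$ if and only if it contains $T$. The same holds for $n\ll0$. Now use that $T$ is a projective generator of $\cH$ and that
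$$\Hom_\cD(T,\Psi X[n])\cong\Hom_{\cD(\cH)}(T,X[n])\cong\Hom_\cH(T,H^n(X)).$$
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm.tilting} does not use that $\cS$ is silting, only that it is a set of compact generators. The hypothesis that $\cD$ is algebraic serves only to construct the adjoint pair in Lemma \ref{lem.adjunction}.
\end{rem}

\end{document}
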